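\documentclass[12pt, a4paper, parskip=half, abstract=true, bibliography=totoc]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\pro}{\mathrm{pro}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Yo}{\mathrm{Yo}}
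\newcommand{\wfl}{\mathrm{wfl}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\uD}{\underline{D}}

\title{Dualizing spectra and coarse motives of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the dualizing spectrum of an arbitrary discrete group is its coarse stable cohomotopy, and hence a coarse invariant. This removes finite generation and torsion-freeness from a theorem of Bunke and Engel. The result extends to all locally compact groups and to arbitrary coefficients.

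We furthermore prove a converse. For $\sigma$-compact groups of finite asymptotic dimension the dualizing pro-spectrum is a complete invariant of the strong coarse motive. For discrete groups which are in addition of type $\mathit{FP}_\infty$ the dualizing spectrum itself is a complete invariant.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{klein} Klein associated to a topological group $G$ the dualizing spectrum
\[D_G\coloneqq \lim_{BG}S[G]\,.\]
It carries a residual action of $G$, and $\uD_G$ denotes the underlying spectrum. Klein conjectured that for discrete groups $\uD_G$ is a coarse invariant \cite[p.\,455]{klein}. Bunke and Engel \cite[Thm.\,5.2]{coho} proved this for finitely generated, torsion-free groups by identifying $\uD_G$ with the value on $G$ of a coarse cohomology theory $Q_S$.

The purpose of the present paper is to prove this identification without hypotheses on the group, and to determine how much of the coarse geometry of $G$ the dualizing spectrum remembers. The statements involve the following objects:
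\begin{enumerate}
\item Let $C$ be an object of a complete and cocomplete stable $\infty$-category $\bC$. By \cite[Sec.\,4]{coho} it determines a strong coarse cohomology theory $Q_C$ with values in $\bC$.
\item A locally compact group $G$ gives rise to a bornological coarse space $G_{can}$. Its bounded subsets are the relatively compact ones, and its coarse structure is generated by the entourages $U_K\coloneqq\{(g,h)\mid g^{-1}h\in K\}$ for compact subsets $K$. For discrete $G$ this is the space $G_{can,min}$ of \cite{coho}.
\item In Definition \ref{def:D} we introduce the continuous dualizing object $\cD_G(C)$ in $\bC$. It is the continuous cohomology of $G$ with coefficients in the compactly supported $C$-valued cochains on $G$. We write $\cD_G\coloneqq\cD_G(S)$ for the case of the sphere spectrum. For discrete $G$ we have $\cD_G\simeq D_G$.
\end{enumerate}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
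For every locally compact group $G$ and every $C$ we have a $G$-equivariant equivalence $\cD_G(C)\simeq Q_C(G_{can})$.
\end{theorem}

For Klein's spectrum this has the following consequence.

\begin{kor}[Corollary \ref{kor:klein}]\mbox{}
\begin{enumerate}
\item For every discrete group $G$ we have a $G$-equivariant equivalence $D_G\simeq Q_S(G_{can})$. In particular, $\uD_G$ is a coarse invariant of discrete groups.
\item For every Lie group $G$, with any number of components, $\uD_G\simeq\Sigma^{\dim G}Q_S(G_{can})$.
\end{enumerate}
\end{kor}

Let $\Yo^s_\wfl$ be the universal strong coarse homology theory \cite[Sec.\,4.4]{equicoarse}. We call $\Yo^s_\wfl(G_{can})$ the strong coarse motive of $G$. It determines the values on $G$ of all strong coarse homology and cohomology theories, and so by Theorem \ref{thm:intro1} it determines $\cD_G$. Our second result is a converse. We let $\cD^\pro_G$ denote the dualizing object for the sphere spectrum considered as an object of $\bC=\Pro(\Sp)$. For discrete $G$ this is just $\lim_{BG}S[G]$ with the limit formed in pro-spectra.

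\begin{theorem}[Theorem \ref{thm:converse}]\label{thm:intro2}
Two $\sigma$-compact locally compact groups $G$ and $H$ of finite asymptotic dimension have equivalent strong coarse motives if and only if $\cD^\pro_G\simeq\cD^\pro_H$. If the homotopy groups of $\cD_G$ are countable, then this holds if and only if $\cD_G\simeq\cD_H$.
\end{theorem}

\begin{kor}[Corollary \ref{kor:FP}]
For discrete groups $G$ and $H$ of type $\mathit{FP}_\infty$ and of finite asymptotic dimension we have
\[\uD_G\simeq\uD_H\quad\Longleftrightarrow\quad \Yo^s_\wfl(G_{can})\simeq\Yo^s_\wfl(H_{can})\,.\]
\end{kor}

This applies, for example, to hyperbolic and to arithmetic groups. The converse does not hold for all groups: in Example \ref{ex:counter} we give two uncountable abelian groups of finite asymptotic dimension with zero dualizing spectra and different motives. We do not know whether the assumptions on the asymptotic dimension and on the homotopy groups in Theorem \ref{thm:intro2} can be dropped for finitely generated groups. We also do not know whether the theorem holds with the universal coarse homology theory $\Yo^s$ in place of $\Yo^s_\wfl$.

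\begin{rem}
We explain the relation with earlier work.

For finitely generated groups with torsion, \cite[Prop.\,5.10]{coho} identifies $Q_S(G_{can})$ with a variant of $\uD_G$ defined using the family of finite subgroups. The case of compact Lie groups is contained in \cite[Sec.\,10]{klein}.

The linear analogue of Theorem \ref{thm:intro1} for discrete groups goes back to Roe \cite[Prop.\,2.6]{roe96}. For all countable groups, Li \cite{li} proved the coarse invariance of $H^*(G;R[G])$, and Margolis \cite{margolis} identified these groups with coarse cohomology. For locally compact groups and $L^2$- or $L^p$-coefficients, continuous cohomology was compared with coarse cohomology by Sauer--Schr\"odl \cite{ss} and Bourdon--R\'emy \cite{br}. These results concern cohomology groups, which do not determine the homotopy type of a spectrum. Our proof passes through a spectrum-valued version of Roe's cochain complex \cite{roe93}.

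The proof of Theorem \ref{thm:intro2} rests on the coarse assembly theorem of \cite{ass} and on ideas from shape theory. In Section \ref{sec:shape} we adapt to the stable setting the method by which Mrozik \cite{mrozik} proved the strong shape invariance of generalized Steenrod homology theories; see \cite{kks} for the duality between compact metric spaces and spectra. The closest result in coarse geometry is due to Lange \cite{lange}. He shows that cones over compact metric spaces are coarsely homotopy equivalent if and only if the spaces have the same strong shape, and he applies this to groups which are coarsely homotopy equivalent to the cone over a boundary. Theorem \ref{thm:intro2} is a stable statement and does not require a boundary.
\end{rem}

\section{The dualizing spectrum of a locally compact group}

In Section \ref{sec:def} we define $\cD_G(C)$, and in Section \ref{sec:lie} we compare it with Klein's construction. We use the language of bornological coarse spaces from \cite[Sec.\,2--4]{buen}. Compact and locally compact spaces are Hausdorff.

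\subsection{Definition and basic properties}\label{sec:def}

For a pointed compact space $K$ let $\tG(K)$ in $\Sp$ be the reduced cohomology of $K$ with coefficients in the constant sheaf $S$. We use the following standard properties, see \cite[Sec.\,7.3]{htt} and \cite{volpe}:
\begin{enumerate}
\item $\tG$ is contravariant and homotopy invariant, and it sends a finite complex to its Spanier--Whitehead dual.
\item For a pointed closed subspace $A$ of $K$ we have a fibre sequence $\tG(K/A)\to\tG(K)\to\tG(A)$.
\item $\tG$ sends cofiltered limits to colimits.
\end{enumerate}

Let $\bC$ be a complete and cocomplete stable $\infty$-category, and let $C$ be in $\bC$. Note that $\bC$ is canonically tensored and powered over $\Sp$. For a locally compact space $Y$ with one-point compactification $Y^+$ we set
\[\Gamma_c(Y)\coloneqq\tG(Y^+)\,,\qquad\Gamma_c(Y;C)\coloneqq\Gamma_c(Y)\otimes C\,.\]
The functor $\Gamma_c(-;C)$ is contravariant for proper maps and satisfies Mayer--Vietoris for decompositions into two closed subsets. Furthermore, $\Gamma_c(Y;C)$ is the colimit of the objects $\Gamma_c(O;C)$ for the relatively compact open subsets $O$ of $Y$. In particular, disjoint unions are sent to sums. For a finite complex $L$ we have $\Gamma_c(L\times Y;C)\simeq\Gamma_c(Y;C)^L$.

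For a space $Y$ let $\hat Y$ be the simplicial space with $\hat Y[n]\coloneqq Y^{n+1}$. A locally compact group $G$ acts on $\hat G$ diagonally from the left. The quotient $N\coloneqq G\backslash\hat G$ is the nerve of $G$, and the projections
\[p_n\colon\hat G[n]\to N[n]\cong G^n\]
are trivial principal bundles. We consider the category of pairs $([n],L)$ with $L$ a compact subset of $N[n]$. Its morphisms are the simplicial operators which map the first subset into the second. They induce proper maps between the preimages $p_n^{-1}(L)$.

\begin{ddd}\label{def:D}
The continuous dualizing object of $G$ is the limit over this category
\[\cD_G(C)\coloneqq\lim_{[n]\in\Delta}\ \lim_{L\subseteq N[n]}\Gamma_c(p_n^{-1}(L);C)\,.\]
The underlying discrete group of $G$ acts on it by left translations.
\end{ddd}

\begin{rem}
If $C$ is a spectrum, then the term in degree $n$ is the sheaf cohomology of $G^n$ with coefficients in $\Gamma_c(G;C)$. Thus $\cD_G(C)$ is the totalization of the complex of continuous group cochains with values in $\Gamma_c(G;C)$. For totally disconnected $G$ and an abelian group $A$, the group $\pi_{-k}\cD_G(HA)$ is the $k$th continuous cohomology of $G$ with coefficients in the discrete module of compactly supported, locally constant $A$-valued functions on $G$.
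\end{rem}

\subsection{Discrete groups and Lie groups}\label{sec:lie}

For a topological group $G$ we set $C[G]\coloneqq\Sigma^\infty_+G\otimes C$ and $D_G(C)\coloneqq\lim_{BG}C[G]$. Here the limit is formed using the right action, and the left action is the residual one.

\begin{prop}\label{prop:discrete}
If $G$ is discrete, then we have a $G$-equivariant equivalence $D_G(C)\simeq\cD_G(C)$.
\end{prop}

\begin{proof}
The simplicial set $N$ represents $BG$. The local system $C[G]$ assigns to a simplex $y$ in $N[n]$ the object $\bigoplus_{p_n^{-1}(y)}C\simeq\Gamma_c(p_n^{-1}(y);C)$, and the residual action is the one by deck transformations. Hence both sides are the totalization of $[n]\mapsto\prod_{y\in N[n]}\Gamma_c(p_n^{-1}(y);C)$.
\end{proof}

\begin{prop}\label{prop:lie}
If $G$ is a Lie group of dimension $d$, then $D_G(C)\simeq\Sigma^d\cD_G(C)$ in $\bC$.
\end{prop}

\begin{proof}
Let $\cI$ be the Grothendieck construction of the functor which sends $[n]$ to the category of singular simplices $\sigma\colon\Delta^k\to N[n]$. Its classifying space is $\colim_{\Delta^\op}N\simeq BG$. We define a functor
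\[M\colon\cI^\op\to\Sp\,,\qquad M(\sigma)\coloneqq\Gamma_c(\sigma^*\hat G[n])\,.\]
Since $\sigma^*\hat G[n]\cong\Delta^k\times G$, it sends all morphisms to equivalences. So $M$ is a spectrum with $G$-action whose underlying spectrum is $\Gamma_c(G)$.

Pull-back along the proper maps $\sigma^*\hat G[n]\to p_n^{-1}(\sigma(\Delta^k))$ defines a morphism
\begin{equation}\label{eq:sing}
\cD_G(C)\to\lim_{BG}(M\otimes C)\,.
\end{equation}
We trivialize $p_n$ and triangulate the manifold $N[n]$. The finite subcomplexes $L$ are cofinal among the compact subsets. In cosimplicial degree $n$ the morphism \eqref{eq:sing} is therefore the limit of the equivalences $\Gamma_c(L\times G;C)\to\Gamma_c(G;C)^L$. Hence \eqref{eq:sing} is an equivalence.

It remains to show that $M\simeq\Sigma^{-d}S[G]$. A coordinate ball $O$ around the identity provides a map $S^{-d}\simeq\Gamma_c(O)\to\Gamma_c(G)$. Since $S[G]$ is free, this map extends to an equivariant map $u\colon\Sigma^{-d}S[G]\to M$. Both sides are $(-d)$-connective, so it suffices to show that $u$ is an isomorphism in integral homology.

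The action on $M$ is obtained by comparing the two trivializations of $p_1$ given by the face maps. They differ by right multiplication. So for a finite subcomplex $L$ of $G$ the adjoint $\Gamma_c(G)\to\Gamma_c(G)^L\simeq\Gamma_c(L\times G)$ of the action is the pull-back along $(g,x)\mapsto xg^{-1}$. (The opposite convention changes this by the inversion of $G$, which does not affect the argument.) The generator of $H^d(G,G\setminus\{e\};\Z)$ pulls back to the Thom class of the diagonal of $G\times G$. Consequently $u_*\colon H_j(G;\Z)\to H^{d-j}_c(G;\Z)$ is the slant product with this Thom class. This is the Poincar\'e duality isomorphism of the oriented manifold $G$.
\end{proof}

\section{\texorpdfstring{Comparison with the coarse cohomology theory $Q_C$}{Comparison with the coarse cohomology theory QC}}

\subsection{The main theorem}

Let $X$ be a bornological coarse space with coarse structure $\cC$ and bornology $\mathcal B$. The Rips complex $P_U(X)$ has as simplices the finite $U$-bounded subsets of $X$. By \cite[Thm.\,4.2 and Lem.\,4.7]{coho} the formula
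\begin{equation}\label{eq:Q}
Q_C(X)\coloneqq\lim_{U\in\cC}\ \colim_{B\in\mathcal B}\ \Fib\big(C^{P_U(X)}\to C^{P_U(X\setminus B)}\big)
\end{equation}
defines a strong coarse cohomology theory. In particular, $Q_C$ factors over $\Yo^s_\wfl$.

Let $G$ be a locally compact group. It acts on $G_{can}$ by left translations.

\begin{theorem}\label{thm:main}
We have a $G$-equivariant equivalence $\cD_G(C)\simeq Q_C(G_{can})$. In particular, the underlying object of $\cD_G(C)$ only depends on $\Yo^s_\wfl(G_{can})$.
\end{theorem}

The proof is given in Section \ref{sec:proofmain}. Together with Propositions \ref{prop:discrete} and \ref{prop:lie} we get:

\begin{kor}\label{kor:klein}
If $G$ is discrete, then $D_G(C)\simeq Q_C(G_{can})$ equivariantly. If $G$ is a Lie group, then $D_G(C)\simeq\Sigma^{\dim G}Q_C(G_{can})$ in $\bC$.
\end{kor}

\begin{ex}\label{ex:padic}
Beyond Lie groups the continuous version cannot be replaced by Klein's. We first note that for a discrete group $G$
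\begin{equation}\label{eq:vanish}
H^*(G;A[G])=0\ \text{ for all abelian groups $A$}\quad\Longrightarrow\quad\uD_G\simeq0\,.
\end{equation}
Indeed, $S[G]$ is the limit of its Postnikov tower, whose layers are shifts of $H\pi_q(S)[G]$.

The group $G=\Z_p$ is compact, so $\cD_G\simeq Q_S(*)\simeq S$. Klein's spectrum only depends on the weak homotopy type of the group, so it is that of the discrete group $\Z_p$. This abelian group contains $\Z^n$ for every $n$, and $H^k(\Z^n;A[G])=0$ for $k<n$. By the Hochschild--Serre spectral sequence and \eqref{eq:vanish} we get $\uD_G\simeq0$.
\end{ex}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Up to the topology on the simplices, the two sides differ by the order of a totalization and a filtered colimit. These do not commute in general. We will reduce, by finitely many Mayer--Vietoris steps, to simplicial spaces with extra degeneracies, for which they do.

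In the following $K$ runs over the compact symmetric neighbourhoods of the identity. Let $\hat G_K$ be the closed simplicial subspace of $\hat G$ of the tuples $(g_0,\dots,g_n)$ with $g_i^{-1}g_j\in K$ for all $i,j$.

\begin{ddd}
A closed simplicial subspace $A$ of $\hat G$ is called admissible if it is contained in some $\hat G_K$. It is called elementary if in addition $A=\bigcup_{i\in I}\hat V_i$ for a locally finite family $(V_i)_{i\in I}$ of pairwise disjoint, non-empty compact subsets of $G$.
\end{ddd}

The structure maps of an admissible subspace are proper. Since $\hat V\cap\hat V'=\widehat{V\cap V'}$, the intersection of two elementary subspaces is elementary.

We fix a compact symmetric neighbourhood $W$ of the identity, and a subset $X$ of $G$ which is maximal with the property that the sets $xW$ for $x$ in $X$ are pairwise disjoint. If $\mu$ is a left Haar measure, then for all $g$ in $G$ and all compact $L$ we have
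\begin{equation}\label{eq:net}
G=XW^2\,,\qquad|X\cap gL|\le\mu(LW)/\mu(W)\,.
\end{equation}

\begin{lem}\label{lem:cofinal}
Every $\hat G_K$ is contained in a finite union of elementary subspaces.
\end{lem}

\begin{proof}
For $x$ in $X$ set $V_x\coloneqq xW^2K$. If $(g_0,\dots,g_n)$ is in $\hat G_K$ and $g_0\in xW^2$, then all $g_i$ belong to $V_x$. Therefore
\[\hat G_K\subseteq\bigcup_{x\in X}\hat V_x\subseteq\hat G_{KW^4K}\,.\]
By \eqref{eq:net} the family $(V_x)_{x\in X}$ is locally finite. If $V_x$ meets $V_{x'}$, then $x'\in xW^2K^2W^2$. So, again by \eqref{eq:net}, the intersection graph of the family has bounded degree and can be coloured with finitely many colours. Each colour gives an elementary subspace.
\end{proof}

Let $A$ be admissible, and let $B$ be a relatively compact open subset of $G$. Then $A_B\coloneqq A\cap\widehat{G\setminus B}$ is admissible. We define
\[R(A)\coloneqq\Tot\,\Gamma_c(A[\bullet];C)\,,\qquad R^\delta(A)\coloneqq\Tot\prod_{A[\bullet]}C\,.\]
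Thus $R^\delta(A)$ is the power of $C$ by the simplicial set underlying $A$. Restriction to points gives a natural morphism $R(A)\to R^\delta(A)$. We get natural morphisms
\begin{equation}\label{eq:zigzag}
\colim_B\Fib\big(R^\delta(A)\to R^\delta(A_B)\big)\xleftarrow{\ \alpha_A\ }\colim_B\Fib\big(R(A)\to R(A_B)\big)\xrightarrow{\ \beta_A\ }R(A)\,.
\end{equation}

\begin{lem}\label{lem:elementary}
If $A$ is elementary, then $\alpha_A$ and $\beta_A$ are equivalences.
\end{lem}

\begin{proof}
Write $A=\bigcup_{i\in I}\hat V_i$. Then $A$ is augmented over the discrete space $I$ by proper maps. A choice of a point in every $V_i$ provides extra degeneracies, which are again proper. Split simplicial objects are colimit diagrams preserved by every functor. So the augmentation induces equivalences
\[\bigoplus_IC\simeq R(A)\,,\qquad\prod_IC\simeq R^\delta(A)\,.\]
The same applies to $A_B$, whose index set is $I\setminus I_B$ for the finite set $I_B\coloneqq\{i\in I\mid V_i\subseteq B\}$. The augmentations are compatible with the inclusions $A_B\to A$. Hence both fibres in \eqref{eq:zigzag} are identified with $\bigoplus_{I_B}C$, and $\alpha_A$ is an equivalence. Since the sets $I_B$ exhaust $I$, so is $\beta_A$.
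\end{proof}

\begin{lem}\label{lem:union}
If $A$ is a finite union of elementary subspaces, then $\alpha_A$ and $\beta_A$ are equivalences.
\end{lem}

\begin{proof}
For admissible $A'$ and $A''$ the functors $R$ and $R^\delta$ send the square formed by $A'\cap A''$, $A'$, $A''$ and $A'\cup A''$ to a cartesian square, since this is true in every cosimplicial degree. The operation $A\mapsto A_B$ preserves unions and intersections, and $\bC$ is stable. So all three terms of \eqref{eq:zigzag} have this Mayer--Vietoris property.

We now argue by induction on the number $m$ of elementary subspaces, starting with Lemma \ref{lem:elementary}. The intersection of a union of $m-1$ elementary subspaces with a further one is again a union of $m-1$ elementary subspaces. This gives the induction step.
\end{proof}

We take the limit of \eqref{eq:zigzag} over the directed poset of all admissible subspaces. By Lemmas \ref{lem:cofinal} and \ref{lem:union} both morphisms become equivalences. We can also calculate the limit on the cofinal family of the $\hat G_K$. These are $G$-invariant, so the equivalences are equivariant. It remains to identify the outer terms.

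For every subset $Y$ of $G$, taking convex combinations defines a natural weak equivalence from the realization of the simplicial set $\hat G_K\cap\hat Y$ to $P_{U_K}(Y)$. This is the usual comparison of ordered and unordered simplices. So by \eqref{eq:Q} the limit of the left terms is $Q_C(G_{can})$.

The sets $p_n(\hat G_K[n])$ are compact, they are cofinal among the compact subsets of $N[n]$, and their preimages are the sets $\hat G_K[n]$. Therefore
\[\lim_KR(\hat G_K)\simeq\Tot\,\lim_K\Gamma_c(\hat G_K[\bullet];C)\simeq\cD_G(C)\,.\]
This finishes the proof of Theorem \ref{thm:main}.

\section{Cones over compact spaces}

In this section we prepare the proof of the converse. In Section \ref{sec:germs} we express the cone at infinity of a locally compact space by a functor $h$ applied to its one-point compactification. In Section \ref{sec:shape} we show that $h$ only depends on $\tG$. Throughout we write $E\coloneqq\Yo^s_\wfl$. For a big family $\cY$ on $X$ we let $E(X,\cY)$ be the cofibre of $\colim_{Y\in\cY}E(Y)\to E(X)$.

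\subsection{Germs of cones}\label{sec:germs}

Let $P$ be a uniform bornological coarse space with a metrizable uniform structure. We recall the cone $\cO(P)$ from \cite[Sec.\,8]{ass}. Its underlying set is $[0,\infty)\times P$, and we call the first coordinate the height. Its bornology is generated by the sets $[0,n]\times B$ for bounded $B$. Its entourages are the coarse entourages of $[0,\infty)\otimes P$ whose propagation, measured with a metric for the product uniform structure, tends to zero as the height tends to infinity. One sets
\[E\cO^\infty(P)\coloneqq\Cofib\big(E(\{0\}\times P)\to E(\cO(P))\big)\,.\]
The functor $E\circ\cO$ is homotopy invariant \cite[Sec.\,9]{ass}.

We equip a compact metrizable space with its unique uniform structure and with the maximal coarse structure and bornology. For a pointed compact metrizable space $K$ we define
\[h(K)\coloneqq\Cofib\big(E(\cO(*))\to E(\cO(K))\big)\,.\]
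This functor is homotopy invariant.

\begin{ddd}
We call $P$ tame if it is locally compact and second countable, and if for every compact subset $L$ the set $L$ is bounded and $L\times L$ is a coarse entourage.
\end{ddd}

For tame $P$ let $\cA_P$ be the family of those subsets of $\cO(P)$ which have bounded height over every compact subset of $P$. It is a big family, since every compact subset has a relatively compact uniform neighbourhood. We set
\[g(P)\coloneqq E(\cO(P),\cA_P)\,.\]

Let $P_1\to P_2$ be a morphism between tame spaces which is the identity of the underlying topological space $P$.

\begin{lem}\label{lem:germs}
The induced morphism $g(P_1)\to g(P_2)$ is an equivalence.
\end{lem}

\begin{proof}
Let $\cC_i$ be the coarse structure of $\cO(P_i)$. For a symmetric entourage $V$ in $\cC_2$ containing the diagonal, let $\cO(P_i)^V$ be obtained from $\cO(P_i)$ by replacing $\cC_i$ by $\cC_i\cap\cC\langle V\rangle$. By $u$-continuity we have $g(P_i)\simeq\colim_VE(\cO(P_i)^V,\cA_P)$. By excision it therefore suffices to find, for every $V$, a subset $Z$ with complement in $\cA_P$ on which $\cO(P_1)^V$ and $\cO(P_2)^V$ induce the same structures.

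We choose a metric $d$ for the uniform structure of $[0,\infty)\times P_1$ such that $\{d<1\}$ is a coarse entourage of $[0,\infty)\otimes P_1$. We furthermore choose an exhaustion of $P$ by compact subsets $L_j$, each contained in the interior of the next. The two uniform structures agree on $L_{j+1}$. So there is an increasing sequence $t_j\to\infty$ such that
\[d(y,y')<1/j\quad\text{for all $(y,y')$ in $V^j$ with $y\in[t_j,\infty)\times L_j$}\,.\]
We set $Z\coloneqq\bigcup_j[t_j,\infty)\times L_j$. Its complement belongs to $\cA_P$.

A point of $Z$ of height less than $t_m$ lies in $[0,t_m]\times L_m$. So in both cones the bounded subsets of $Z$ are those of bounded height. A point of $Z$ of height at least $t_m$ lies in $[t_j,\infty)\times L_j$ for some $j\ge m$. So for $m\ge n$ we have
\[V^n\cap(Z\times Z)\subseteq([0,t_m]\times L_m)^2\cup\{d<1/m\}\,.\]
Hence $V^n\cap(Z\times Z)$ belongs to $\cC_1$ for every $n$, and the two coarse structures on $Z$ agree.
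\end{proof}

Let $K$ be a pointed compact metrizable space, and let $A$ be a pointed closed subspace.

\begin{lem}\label{lem:exact}
The sequence $h(A)\to h(K)\to h(K/A)$ is a fibre sequence.
\end{lem}

\begin{proof}
With the structures induced from $K$ the space $K\setminus A$ is tame. Up to cofinality, the big family generated by $\cO(A)$ in $\cO(K)$ consists of the subsets on which the distance to $A$ tends to zero as the height tends to infinity. Its intersection with $\cO(K\setminus A)$ is $\cA_{K\setminus A}$. By coarse invariance and excision we get
\begin{equation}\label{eq:relative}
\Cofib\big(h(A)\to h(K)\big)\simeq g(K\setminus A)\,.
\end{equation}
In the same way $h(K/A)\simeq g((K/A)\setminus\{*\})$. Now apply Lemma \ref{lem:germs} to $K\setminus A\to(K/A)\setminus\{*\}$.
\end{proof}

Let $P$ be a tame space whose bounded subsets are the relatively compact ones.

\begin{lem}\label{lem:onepoint}
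We have an equivalence $E\cO^\infty(P)\simeq h(P^+)$ which is natural in $P$.
\end{lem}

\begin{proof}
We first show that $E\cO^\infty(P)\to g(P)$ is an equivalence. The members $A$ of $\cA_P$ which contain $\{0\}\times P$ and are closed under decreasing the height are cofinal. So it suffices to show that $E(\{0\}\times P)\to E(A)$ is an equivalence for such $A$.

Let $\rho\colon[0,\infty)\to(0,\infty)$ be non-decreasing and unbounded, and set $\tau(t)\coloneqq\int_0^t\rho$. Let $\cC_\rho$ consist of the entourages of $A$ on which $|\tau(t)-\tau(t')|$ is bounded, where $t,t'$ are the heights. These coarse structures form a directed family, since we can take the minimum of two functions. Their union is the coarse structure of $A$. Indeed, on a given entourage we have $|t-t'|\le\epsilon(\min(t,t'))$ for a positive non-increasing function $\epsilon$ tending to zero, and we can take $\rho(t)\coloneqq1/\epsilon(\max(t-\epsilon(0),0))$. By $u$-continuity we may thus equip $A$ with $\cC_\rho$.

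The function $(t,x)\mapsto\tau(t)$ on $A$ is now controlled and bornological. On the associated coarse cylinder $\{(s,t,x)\mid0\le s\le\tau(t)\}\subseteq\R\otimes A$ we define
\[H(s,t,x)\coloneqq\big(\tau^{-1}(\tau(t)-s),x\big)\,.\]
This map is proper since $A$ has bounded height over compact subsets. It is controlled: it does not increase heights, it keeps differences of $\tau$-values bounded, and bounded differences of $\tau$-values force differences of heights to be bounded and to decay. So $H$ is a coarse homotopy from the identity to the retraction onto $\{0\}\times P$. The claim follows from the coarse homotopy invariance of coarse homology theories \cite[Sec.\,4.3]{buen}.

Let $P'$ be $P$ with the maximal bornology, and let $P''$ be $P$ with the structures induced from $P^+$. The identity of $P$ defines morphisms $P\leftarrow P'\to P''$ of tame spaces. Here $P'\to P''$ is uniformly continuous since the complements of large compact subsets are small in $P^+$. By Lemma \ref{lem:germs} and \eqref{eq:relative} we get natural equivalences $g(P)\simeq g(P')\simeq g(P'')\simeq h(P^+)$.
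\end{proof}

\subsection{Stable shape invariance}\label{sec:shape}

In this section a compactum is a pointed compact metrizable space of finite covering dimension, and all maps, homotopies, cones and suspensions are pointed. We only use that $h$ is homotopy invariant and satisfies Lemma \ref{lem:exact}. In particular, $h(\Sigma K)\simeq\Sigma h(K)$ naturally, and $h$ preserves push-outs along closed embeddings. Such push-outs of compacta are compacta.

\begin{prop}\label{prop:functor}
To every homotopy class $\phi\colon\tG(L)\to\tG(K)$, where $K$ and $L$ are compacta, one can assign a homotopy class $h(\phi)\colon h(K)\to h(L)$ such that $h(\phi\circ\phi')=h(\phi')\circ h(\phi)$, and such that $h(\tG(f))=h(f)$ for every map $f\colon K\to L$.
\end{prop}

The proof will be given after the following three lemmas.

A compactum of dimension at most $d$ is the limit of a tower of finite complexes of dimension at most $d$ \cite[Thm.\,1.13.2]{engelking}. Being homotopy invariant, $\tG$ acts on mapping spaces. If $K$ has dimension at most $d$, $Y$ is a finite complex and $k\ge d+2$, then the homotopy fibres of
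\begin{equation}\label{eq:freud}
\Map_*(\Sigma^kK,\Sigma^kY)\to\Map\big(\tG(\Sigma^kY),\tG(\Sigma^kK)\big)
\end{equation}
are non-empty and connected. For a finite complex $K$ this is the Freudenthal suspension theorem. The general case follows since both sides send limits of towers in $K$ to colimits.

Let $L$ be the limit of a tower $(L_n)_{n\ge1}$ of finite complexes. We let $T$ be the reduced mapping telescope of the tower, compactified by $L$. Explicitly, $T$ is the limit of the finite telescopes along their canonical retractions. Let $T_n$ be the closed subspace consisting of $L$ and the part of the telescope from $L_n$ on. Then $T_n$ deformation retracts onto $L_n$, and $\bigcap_nT_n=L$.

\begin{lem}\label{lem:whitehead}
If $f$ is a map of compacta and $\tG(f)$ is an equivalence, then $h(f)$ is an equivalence.
\end{lem}

\begin{proof}
Passing to the mapping cone, we must show that $\tG(L)\simeq0$ implies $h(L)\simeq0$. Write $L=\lim_nL_n$ with finite complexes of dimension at most $d$. The spectra $\tG(L_n)$ are compact objects and their colimit is zero. After passing to a subsequence, the maps between them are zero. After suspending $d+2$ times, the maps $L_{n+1}\to L_n$ are null-homotopic by \eqref{eq:freud}, and so they factor over the cones of the $L_{n+1}$. We may therefore assume that $L$ is the limit of a tower of contractible finite complexes.

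Then $T$ is contractible, and $T_{n+1}$ is a strong deformation retract of $T_n$. We perform these deformations one after the other. Every neighbourhood of $L$ contains some $T_n$, so we obtain a contraction of $T/L$. Hence $h(T)\simeq0\simeq h(T/L)$, and $h(L)\simeq0$ by Lemma \ref{lem:exact}.
\end{proof}

A roof from $K$ to $L$ is a diagram of compacta
\[\Sigma^kK\xrightarrow{\ a\ }Z\xleftarrow{\ b\ }\Sigma^kL\]
in which $b$ is a closed embedding and $\tG(b)$ is an equivalence. We say that it represents $\Sigma^k(\tG(a)\circ\tG(b)^{-1})\colon\tG(L)\to\tG(K)$. Suspending a roof does not change this class.

\begin{lem}\label{lem:roof}
Every $\phi\colon\tG(L)\to\tG(K)$ is represented by a roof.
\end{lem}

\begin{proof}
Write $L=\lim_nL_n$ as above. We replace $K$, $L$ and the $L_n$ by their $k$-fold suspensions for $k\coloneqq\dim K+2$.

An approaching map on a compactum $Y$ is a pointed map $\alpha\colon Y\times[1,\infty)\to T$ (i.e., $\alpha(*,s)=*$) which sends $Y\times[n,\infty)$ into $T_n$ for every $n$. These are precisely the points of $\holim_n\Map_*(Y,T_n)$. We have a map, natural in $Y$,
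\[\holim_n\Map_*(Y,T_n)\to\lim_n\Map(\tG(T_n),\tG(Y))\simeq\Map(\tG(L),\tG(Y))\,,\qquad\alpha\mapsto\tG(\alpha)\,.\]
For $Y=K$ it is surjective on $\pi_0$ by \eqref{eq:freud}, since the homotopy limit of a tower of non-empty connected spaces is non-empty. We choose $\alpha$ with $\tG(\alpha)\simeq\phi$.

Let $CK\coloneqq K\wedge[1,\infty]$ be the cone, with $\infty$ as the base point of the interval. We define
\[Z\coloneqq\{([x,s],\alpha(x,s))\mid x\in K,\ s<\infty\}\ \cup\ (\{*\}\times L)\ \subseteq\ CK\times T\,.\]
This subset is closed, since $\alpha(x,s)$ accumulates only in $L$ as $s\to\infty$. Let $b\colon L\to Z$ be the inclusion, and let $a\colon K\to Z$ be the inclusion at $s=1$. We have $Z/L\cong CK$. So $Z$ has finite dimension and $\tG(b)$ is an equivalence.

We define an approaching map $q$ on $Z$ by
\[q\big(([x,s],\alpha(x,s)),t\big)\coloneqq\alpha(x,\max(s,t))\,,\qquad q(b(y),t)\coloneqq y\,.\]
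It is continuous, since it is the projection to $T$ on the closed part where $s\ge t$ (including $L$), and it is $\alpha(x,t)$ on the closed part where $s\le t$. Its restriction along $b$ is the constant approaching map given by $L\subseteq T$, and its restriction along $a$ is $\alpha$. Hence $\tG(b)\circ\tG(q)\simeq\id$ and $\tG(a)\circ\tG(q)\simeq\phi$.
\end{proof}

\begin{lem}\label{lem:faithful}
If $f_0,f_1\colon K\to L$ are maps of compacta with $\tG(f_0)\simeq\tG(f_1)$, then $h(f_0)\simeq h(f_1)$.
\end{lem}

\begin{proof}
Let $Y$ be obtained by attaching $K\wedge[0,1]_+$ to $L$ along $f_0$ and $f_1$, and let $i\colon L\to Y$ be the inclusion. Then $i\circ f_0$ and $i\circ f_1$ are homotopic. Furthermore, $\tG(Y)$ is the equalizer of $\tG(f_0)$ and $\tG(f_1)$, so $\tG(i)$ has a section. By Lemma \ref{lem:roof} this section is represented by a roof $(a,b)$ from $Y$ to $L$. Then $\tG(a\circ\Sigma^ki)\simeq\tG(b)$ is an equivalence. By Lemma \ref{lem:whitehead} also $h(a\circ\Sigma^ki)$ is an equivalence. So $h(i)$ has a left inverse, and the assertion follows.
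\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:functor}]
We represent $\phi$ by a roof and set $h(\phi)\coloneqq\Sigma^{-k}(h(b)^{-1}\circ h(a))$, using Lemma \ref{lem:whitehead}. This class does not change if we suspend the roof. So when we compare roofs we may assume that they have the same $k$, and we omit the suspensions from the notation.

Let $(a_1,b_1)$ and $(a_2,b_2)$ both represent $\phi$, with middle terms $Z_1$ and $Z_2$. The inclusions of $Z_1$, $Z_2$ and $L$ into $Z_1\cup_LZ_2$ induce equivalences under $\tG$ and $h$. The two maps $K\to Z_1\cup_LZ_2$ given by $a_1$ and $a_2$ agree under $\tG$, and hence under $h$ by Lemma \ref{lem:faithful}. So $h(\phi)$ is well-defined.

The roof $(f,\id)$ shows that $h(\tG(f))=h(f)$. Finally, given roofs $K\to Z_1\leftarrow L$ and $L\to Z_2\leftarrow L'$, the roof $K\to Z_1\cup_LZ_2\leftarrow L'$ induces the composition under both $\tG$ and $h$.
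\end{proof}

\section{The coarse motive of a group}

\subsection{Classification by the dualizing spectrum}

The $\infty$-category $\Pro(\Sp)$ is stable, complete and cocomplete. The inclusion $\Sp\to\Pro(\Sp)$ of the constant pro-objects preserves colimits. We let $\cD^\pro_G$ be the dualizing object associated with the constant pro-spectrum $S$.

Let $G$ and $H$ be $\sigma$-compact locally compact groups of finite asymptotic dimension.

\begin{theorem}\label{thm:converse}
The following are equivalent:
\begin{enumerate}
\item\label{it1} $\Yo^s_\wfl(G_{can})\simeq\Yo^s_\wfl(H_{can})$.
\item\label{it2} $\cD_G(C)\simeq\cD_H(C)$ for every object $C$ of every complete and cocomplete stable $\infty$-category.
\item\label{it3} $\cD^\pro_G\simeq\cD^\pro_H$.
\end{enumerate}
If the homotopy groups of $\cD_G$ are countable, then these conditions are also equivalent to $\cD_G\simeq\cD_H$.
\end{theorem}

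\begin{kor}\label{kor:FP}
If in addition $G$ and $H$ are discrete and $G$ is of type $\mathit{FP}_\infty$, then $\uD_G\simeq\uD_H$ if and only if $\Yo^s_\wfl(G_{can})\simeq\Yo^s_\wfl(H_{can})$.
\end{kor}

Both statements are proved in Section \ref{sec:proofconv}.

\begin{ex}
Let $F_2$ be the free group on two generators. The groups $SL_3(\Z)$ and $F_2\times\Z^2$ have finite asymptotic dimension (see \cite{ji} for the first). Each has a subgroup $\Lambda$ of finite index with a finite classifying space such that $H^*(\Lambda;\Z[\Lambda])$ is concentrated in degree $3$, where it is free abelian of countably infinite rank (see \cite{bs} for the first). Since $B\Lambda$ is finite, $\uD_\Lambda$ is bounded below and its homology is $H^{-*}(\Lambda;\Z[\Lambda])$. So both dualizing spectra are equivalent to $\bigoplus_\nat S^{-3}$. By Corollary \ref{kor:FP} no strong coarse homology theory distinguishes the two groups.
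\end{ex}

\begin{ex}\label{ex:counter}
We show that the last assertion of Theorem \ref{thm:converse} fails without $\sigma$-compactness. Let $G_I\coloneqq\bigoplus_I\Z/2$. We claim that $|I|\ge\aleph_n$ implies $H^k(G_I;A[G_I])=0$ for all $k\le n$ and all abelian groups $A$. Vanishing results of this kind are known for locally finite groups, compare \cite{holt}. We give the short argument.

For $n=0$ the claim holds since $G_I$ is infinite. For $n>0$ write $G_I=G'\times G''$ with $|G'|=\aleph_{n-1}$ and $|G''|\ge\aleph_n$. By induction $H^k(G';A[G_I])=0$ for $k<n$. By the Hochschild--Serre spectral sequence it remains to show that every $G''$-invariant class in $H^n(G';A[G_I])$ is zero. A cocycle $c$ representing the class takes values in $A[G'\times J]$ for a subset $J$ of $G''$ with $|J|\le\aleph_{n-1}$. Choose $g$ in $G''$ with $gJ\cap J=\emptyset$. The $G'$-equivariant projection onto $A[G'\times J]$ fixes $c$ and annihilates $gc$. Since $[c]=[gc]$, we get $[c]=0$.

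Now let $G\coloneqq G_I$ with $|I|=\aleph_\omega$, and let $H\coloneqq G\times\Z$. These groups have asymptotic dimension $0$ and $1$. By the claim, the Hochschild--Serre spectral sequence and \eqref{eq:vanish} we have $\uD_G\simeq0\simeq\uD_H$.

Coarse ordinary homology $H\cX$ is a strong coarse homology theory \cite[Sec.\,7]{equicoarse}. The boundary of a controlled $1$-chain on $G$ has coefficient sum zero on every coset of some finite subgroup. So the class of a point in $H\cX_0(G_{can})$ is non-zero. In contrast, taking partial sums along the cosets of $\Z$ shows that $H\cX_0(H_{can})=0$. Hence the strong coarse motives of $G$ and $H$ are not equivalent.
\end{ex}

\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:proofconv}

Let $X$ be the subset of $G$ from \eqref{eq:net} with the induced bornological coarse structure. The inclusion $X\to G_{can}$ is a coarse equivalence, $X$ is countable, and its bounded subsets are finite. Since $G$ is $\sigma$-compact, there is an increasing cofinal sequence $(U_n)$ of symmetric entourages of $X$ containing the diagonal. By \eqref{eq:net} the Rips complexes $P_n\coloneqq P_{U_n}(X)$ are locally finite and finite-dimensional. So the spaces $P_n^+$ are compacta.

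\begin{lem}\label{lem:tower}
We have $\cD_G(C)\simeq\lim_n\Gamma_c(P_n;C)$. In particular, $\cD^\pro_G$ is represented by the tower $(\tG(P_n^+))_n$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:main} and coarse invariance, $\cD_G(C)\simeq Q_C(X)$. For finite $B$ the open subset $O_B\coloneqq P_n\setminus P_{U_n}(X\setminus B)$ is relatively compact, and $O_B^+$ is a finite complex. The fibre in \eqref{eq:Q} is therefore $\Gamma_c(O_B;C)$. These open subsets exhaust $P_n$, so the colimit over $B$ is $\Gamma_c(P_n;C)$.
\end{proof}

\begin{lem}\label{lem:motive}
We have $\Sigma E(G_{can})\simeq\colim_nh(P_n^+)$.
\end{lem}

\begin{proof}
For a strong coarse homology theory $E$ there is a natural coarse assembly map
\[\colim_UE\cO^\infty(P_U(Y))\to\Sigma E(Y)\]
between coarse homology theories. By \cite[Thm.\,1.3]{ass} it is an equivalence if $Y_U$ has finite asymptotic dimension for a cofinal set of entourages $U$. This applies to $Y=G_{can}$. Indeed, for the coarse structure generated by $U_K$ the coarse components of $G$ are the cosets of the open subgroup generated by $K$, with the structure induced from $G_{can}$. Hence the assembly map is an equivalence for $X$, and $\Sigma E(G_{can})\simeq\colim_nE\cO^\infty(P_n)$.

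Here $P_n$ carries the structures given by its spherical path metric, and its bounded subsets are the relatively compact ones. The functor $E\cO^\infty$ does not change if we enlarge the coarse structure compatibly with the bornology \cite[Prop.\,9.33]{equicoarse}. So we may add the entourages $L\times L$ for all compact $L$; this only matters if $P_n$ is disconnected. Then $P_n$ is tame and Lemma \ref{lem:onepoint} applies.
\end{proof}

The implication \ref{it1}$\Rightarrow$\ref{it2} is Theorem \ref{thm:main}, and \ref{it2}$\Rightarrow$\ref{it3} is clear. Assume \ref{it3}, and let $P'_n$ be the Rips complexes for $H$. By Lemma \ref{lem:tower}, after passing to subsequences, there are maps
\[\tG(P_{n+1}^+)\to\tG(P_n'^+)\to\tG(P_n^+)\]
such that the composition of any two consecutive ones is homotopic to a structure map of the corresponding tower. Proposition \ref{prop:functor} turns them into a sequence
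\[\dots\to h(P_n^+)\to h(P_n'^+)\to h(P_{n+1}^+)\to\dots\]
with the same property. Up to equivalence, the colimit of a sequence only depends on the homotopy classes of its maps. So the colimit of this sequence is equivalent to both $\colim_nh(P_n^+)$ and $\colim_nh(P_n'^+)$. By Lemma \ref{lem:motive} we get \ref{it1}.

Condition \ref{it2} implies $\cD_G\simeq\cD_H$. The remaining assertion of the theorem follows from Lemma \ref{lem:constant} below, applied to $G$ and to $H$. Let $d$ be the asymptotic dimension of $G$.

\begin{lem}\label{lem:cells}
The tower $(\Gamma_c(P_n))_n$ is pro-equivalent to a tower $(A_n)_n$ of spectra with countably many cells, all in dimensions between $-d$ and $0$.
\end{lem}

\begin{proof}
Given $n$, we choose a uniformly bounded cover of $X$ of multiplicity at most $d+1$ such that every set $U_n[x]$ is contained in a member $V_x$. Its nerve $Y$ is countable, locally finite and at most $d$-dimensional. The assignment $x\mapsto V_x$ is a proper simplicial map $P_n\to Y$. For large $m$, a choice of a point in every member gives a proper simplicial map $Y\to P_m$, and the composition is contiguous to the inclusion $P_n\to P_m$. So the structure map $\Gamma_c(P_m)\to\Gamma_c(P_n)$ factors up to homotopy over $\Gamma_c(Y)$, which has cells as required. Iterating this we obtain the tower $(A_n)_n$.
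\end{proof}

\begin{lem}\label{lem:constant}
If the homotopy groups of $\cD_G$ are countable, then $\cD^\pro_G$ is the constant pro-spectrum $\cD_G$.
\end{lem}

\begin{proof}
We have $\cD_G\simeq\lim_nA_n$. By the Milnor sequence, the groups $\lim^1_n\pi_kA_n$ and $\lim_n\pi_kA_n$ are countable for all $k$. A tower of countable abelian groups is either Mittag-Leffler or has uncountable $\lim^1$ \cite{gray}. A Mittag-Leffler tower with countable limit is pro-constant, since in the tower of stable images almost all of the surjections must be injective. So $\pi_k\cD_G\to(\pi_kA_n)_n$ is a pro-isomorphism for every $k$. The spectra $B_n\coloneqq\Cofib(\cD_G\to A_n)$ are therefore $(-d)$-connective and have pro-zero homotopy groups.

A map between $k$-connective spectra which vanishes on $\pi_k$ lifts to the $(k+1)$-connective cover of its target. By induction, for all $n$ and $r$ there is an $m$ such that $B_m\to B_n$ factors over $\tau_{\ge r}B_n$. In particular, the towers $(H_k(B_n;\Z))_n$ are pro-zero.

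For $k\ge2$ we have $H_k(B_n;\Z)\cong H_{k-1}(\cD_G;\Z)$, since $A_n$ has no homology in positive degrees. These towers are thus constant and pro-zero, hence zero. So every $B_m$ has a cell structure with cells of dimension at most $2$, and every map $B_m\to\tau_{\ge3}B_n$ is zero. Taking $r=3$ we see that the tower $(B_n)_n$ is zero in $\Pro(\Sp)$.
\end{proof}

This finishes the proof of Theorem \ref{thm:converse}.

\begin{proof}[Proof of Corollary \ref{kor:FP}]
By Proposition \ref{prop:discrete} it suffices to show that $\uD_G$ has countable homotopy groups. By Lemmas \ref{lem:tower} and \ref{lem:cells} the spectrum $D_G(\tau_{\ge q}S)\simeq\lim_n(A_n\otimes\tau_{\ge q}S)$ is $(q-d-1)$-connective. So for fixed $k$ and large $q$ we have $\pi_k\uD_G\cong\pi_kD_G(\tau_{<q}S)$. This group has a finite filtration by subquotients of the groups $H^*(G;\pi_j(S)[G])$ for $0\le j<q$. These are countable since $G$ is of type $\mathit{FP}_\infty$.
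\end{proof}

\end{document}
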